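\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\n}[2]{\|#1\|_{C^{#2}_\rho}}
\allowdisplaybreaks

\begin{document}

\title[Low singularity kernels and the maximum principle]
{Non-local operators with low singularity kernels: Schauder estimates by the maximum principle}
\author{Claude}
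\date{Autonomous unpublished manuscript}

\begin{abstract}
Let
\[
\cL u(x)=\int_{\R^d}(u(x+z)-u(x))\,a(x,z)J(z)\dd z,
\]
where $J$ is the jump kernel of a subordinate Brownian motion with slowly varying exponent. Hu and Zhao proved Schauder estimates and unique solvability for $\lambda u-\cL u=f$ by developing a Littlewood--Paley theory adapted to $J$. We give a short, elementary proof of their theorem under the same hypotheses. One maximum principle argument in two variables handles the variable coefficient and all exponents at once. From this theorem we then deduce their other main result, the well-posedness of the martingale problem together with a Krylov-type estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For stable-like operators, whose kernels are comparable to $|z|^{-d-s}$ with $0<s<2$, Schauder theory is well understood. If the coefficient and the data are H\"older continuous, the solution gains $s$ derivatives \cite{Bass,DK}. Such estimates also lead to uniqueness for the martingale problem; see for instance \cite{LZ}.

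This paper concerns the borderline case $s=0$, for which the model is
\begin{equation}\label{eq:model}
Lu(x)=\int_{|z|<1}(u(x+z)-u(x))\,\frac{a(x,z)}{|z|^d}\dd z .
\end{equation}
Here regularity is measured in powers of $1/\log(1/r)$. Kassmann--Mimica \cite{KM} obtained a small positive power for measurable coefficients, and Jarohs--Kassmann--Weth \cite{JKW} proved continuity for a much wider class of weakly singular kernels. Chang-Lara--Salda\~na \cite{CS} reached a power greater than one for translation invariant kernels satisfying a gradient bound. Recently Biswas--Roy--Sen--Sharma \cite{BRSS} applied the Ishii--Lions method to the logarithmic Laplacian with H\"older data.

The gain of one full power, for coefficients that depend on $x$ and are only measurable in $z$, is due to Hu--Zhao \cite{HZ}. To our knowledge theirs is the only earlier proof. It introduces a new dyadic decomposition, characterizes generalized H\"older spaces through it, and bounds the constant coefficient resolvent on each block. Paraproduct estimates, freezing of coefficients and interpolation then give the general case. Their Krylov-type estimate needs in addition a Morrey inequality for Orlicz--Besov spaces. We prove both main theorems of \cite{HZ} without any of these tools.

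\subsection{Main results and an example}
Let $\Pi$ be a measure on $(0,\infty)$ with $\int(1\wedge t)\,\Pi(\mathrm dt)<\infty$, and put
\[
\phi(s)=\int_0^\infty(1-\e^{-st})\,\Pi(\mathrm dt),\qquad
J(z)=\int_0^\infty(4\pi t)^{-d/2}\e^{-|z|^2/4t}\,\Pi(\mathrm dt),
\]
$\psi(r)=\phi(r^2)$ and $\rho(r)=1/\psi(1/r)$. For $s\ge0$, the Banach space $C^s_\rho$ consists of the Borel functions on $\R^d$ with
\[
\n{f}{s}=\|f\|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\rho(|x-y|)^s}<\infty .
\]
For $s=0$ this norm is equivalent to the supremum norm. Given a Borel function $a:\R^d\times\R^d\to\R$, set
\[
\cL u(x)=\int_{\R^d}(u(x+z)-u(x))\,a(x,z)J(z)\dd z .
\]
The hypotheses of \cite{HZ} are in force throughout.

\begin{assumption}
There are $\alpha>0$ and $\rho_0,c_0\in(0,1)$ such that:
\begin{itemize}
\item[$(\Phi)$] as $s\to\infty$, $\phi(s)\to\infty$ and $\phi(bs)/\phi(s)\to1$ for every $b>0$;
\item[$(\mathrm A_1)$] $a(x,z)\ge c_0$ whenever $|z|<\rho_0$;
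\item[$(\mathrm A_2)$] $\n{a(\cdot,z)}{\alpha}\le c_0^{-1}$ for all $z$.
\end{itemize}
\end{assumption}

\begin{theorem}[Schauder-type estimates, {\cite[Theorem 1.1]{HZ}}]\label{thm:1}
There is $\lambda_0>0$ such that, for $\lambda\ge2\lambda_0$ and $f\in C^\alpha_\rho$, exactly one $u\in C^{1+\alpha}_\rho$ satisfies $\lambda u-\cL u=f$. For all $\beta\in[0,\alpha]$,
\begin{equation}\label{eq:schauder}
\lambda\n{u}{\beta}+\n{u}{1+\beta}\le C\n{f}{\beta},\qquad C=C(d,\psi,\rho_0,c_0,\alpha).
\end{equation}
\end{theorem}

\begin{example}
For $\phi(s)=\log(1+s)$ we have $J(z)\asymp|z|^{-d}$ on the unit ball and $\rho(r)\asymp1/\log(1/r)$ near zero. This choice covers both $-\log(I-\Delta)$ and \eqref{eq:model}.
\end{example}

In the second theorem $aJ$ is a jump intensity, so $a\ge0$. Let $X$ be the canonical process on the space of c\`adl\`ag paths in $\R^d$. A law solves the martingale problem for $\cL$ started at $x$ if, under it, $X_0=x$ and $u(X_t)-\int_0^t\cL u(X_s)\dd s$ is a martingale for each $u\in C_b^\infty$. For an $N$-function $A$, write $\|f\|_A=\inf\{k>0:\int A(|f|/k)\le1\}$. Of the properties of $N$-functions we shall use only monotonicity.

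\begin{theorem}[{\cite[Theorem 1.4]{HZ}}]\label{thm:2}
Let $a\ge0$.
\begin{enumerate}[\rm(a)]
\item The martingale problem for $\cL$ has exactly one solution $\mathbb P_x$ for each starting point $x$, and these solutions form a strong Markov process.
\item Suppose that $A(t)\ge c\,[\psi^{-1}(t^{1+\eps})]^d$ for some $c,\eps>0$ and all large $t$. Then there is $C$ such that, for all $x$, all $\lambda>0$ and all Borel $f$,
\begin{equation}\label{eq:krylov}
\mathbb E_x\int_0^\infty\e^{-\lambda t}|f(X_t)|\dd t\le C(1+\lambda^{-1})\|f\|_A .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Theorem \ref{thm:1} includes the endpoint $\beta=0$, allows any $\alpha>0$, and imposes no sign on $a(x,z)$ for $|z|\ge\rho_0$. The constant in \cite{HZ} may depend on $\beta$; ours does not.
\item In \cite{HZ} the right side of \eqref{eq:krylov} is written $C'\|f\|_A/\lambda$ with $C'$ independent of $f$. We obtain $C'=C(1+\lambda)$. No choice of $C'$ is uniform as $\lambda\to\infty$: for $f\in C_c^\infty$, $\lambda$ times the left side tends to $|f(x)|$, which $\|f\|_A$ does not control.
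\end{enumerate}
\end{remark}

\subsection{Approach}
We examine a positive maximum of $u(x)-u(y)-M\omega(|x-y|)$, where $\omega=\rho^\beta(\rho\wedge\lambda^{-1})$ on a small interval $[0,r_0]$ and $\omega$ is constant beyond it. This is the doubling of variables of Ishii--Lions \cite{IL}, developed for non-local equations in \cite{BCI}. Let $r=|x-y|$. Some jumps of $x$ and $y$ are paired so that the distance becomes either $0$ or $2r$, some keep the distance fixed, and those of intensity $|a(x,z)-a(y,z)|J(z)$ move one point only. The pairing is the refined basic coupling of Luo--Wang \cite{LuoW}, in the variable coefficient form of Liang--Wang \cite{LiangW}. We use it only to choose points for comparison. Together with the term $\lambda u$, it yields a gain of order $M\rho(r)^\beta$.

Our contribution is the choice of $\omega$ and the treatment of the unpaired jumps. In \cite{LiangW} their cost is bounded through $\omega'(r)$, which is far too large for a logarithmic modulus. We instead absorb the oscillation of $a$ into the modulus and use subadditivity; see \eqref{eq:key}. The cost is then $O(M\rho(r)^\beta\rho(r_0)^\alpha)$, which is smaller than the gain once $r_0$ is small.

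For the Krylov-type estimate we combine the case $\beta=0$ with an $L^1$ bound on the resolvent. That bound comes from testing against the resolvent of the operator frozen at the target point, an idea from Levi's parametrix method that was used for martingale problems by Bass--Perkins \cite{BP}.

\smallskip
\noindent\textbf{Organization.} Section \ref{sec:pre} contains two elementary lemmas, and Section \ref{sec:poisson} proves Theorem \ref{thm:1}. Section \ref{sec:mp} deduces Theorem \ref{thm:2}. No result of \cite{HZ} is used.

\smallskip
\noindent\textbf{Notations.} We write $\delta_zu(x)=u(x+z)-u(x)$, $\rho(z)=\rho(|z|)$ and $N(r)=\int_{|z|>r}J(z)\dd z$. We fix a smooth $\chi$ with $\one_{B_1}\le\chi\le\one_{B_2}$ and put $\chi_R=\chi(\cdot/R)$. Unless stated otherwise, constants depend only on $d,\psi,\rho_0,c_0,\alpha$ and their subscripts. In particular they do not depend on $\lambda$ or $\beta$.

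\section{Preliminaries}\label{sec:pre}

\subsection{Slow variation and the jump kernel}
The kernel $J$ is radially decreasing. With $\rho(0)=0$, the function $\rho$ is an increasing homeomorphism of $[0,\infty)$.

\begin{lemma}\label{lem:J}
\begin{enumerate}[\rm(i)]
\item For each $p>0$, $\rho(r)^p/r$ is non-increasing near zero, and
\begin{equation}\label{eq:slow}
1\wedge\frac rR\le C_p\Big(\frac{\rho(r)\wedge1}{\rho(R)}\Big)^p,\qquad r>0,\quad 0<R\le1 .
\end{equation}
\item $\liminf_{r\to0}\rho(r)N(r)>0$.
\item For all $s,t>0$,
\begin{equation}\label{eq:moment}
\int_{\R^d}(\rho(z)\wedge t)^{1+s}J(z)\dd z\le4d(1+s^{-1})\,t^s .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $s=r^{-2}$. Since $\phi$ is concave,
\[
\frac{r\rho'(r)}{\rho(r)}=\frac{2s\phi'(s)}{\phi(s)}\le4\,\frac{\phi(s)-\phi(s/2)}{\phi(s)}\longrightarrow0\qquad(r\to0).
\]
This gives the monotonicity. Hence $r/\rho(r)^p\le C_pR/\rho(R)^p$ for $r\le R\le1$. As $\rho$ is increasing and bounded on $[0,1]$, \eqref{eq:slow} follows.

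(ii) Let $\xi$ be a standard Gaussian vector in $\R^d$ and $q(s)=\mathbb P(2s|\xi|^2>1)$, so that $N(r)=\int q(t/r^2)\,\Pi(\mathrm dt)$. We have
\[
1-\e^{-s}\le\tfrac12(1-\e^{-4s})+q(s)/q(\tfrac14),
\]
because the first term on the right is at least $s$ for $s\le\frac14$, and the second is at least $1$ otherwise. Integration gives $\phi(r^{-2})\le\frac12\phi(4r^{-2})+N(r)/q(\frac14)$. Now apply $(\Phi)$.

(iii) By Markov's inequality, $q(s)\le1\wedge2ds\le4d(1-\e^{-s})$. Thus $N(r)\le4d/\rho(r)$, and the integral in \eqref{eq:moment} is
\[
(1+s)\int_0^t\tau^sN(\rho^{-1}(\tau))\dd\tau\le4d(1+s)\int_0^t\tau^{s-1}\dd\tau.\qedhere
\]
\end{proof}

\subsection{The operator on generalized H\"older spaces}
Each $C^s_\rho$ is a Banach algebra, and $\n{f}{\beta}\le3\n{f}{\alpha}$ for $\beta\le\alpha$. By \eqref{eq:slow} with $R=1$, the bounded Lipschitz functions embed continuously in each $C^s_\rho$. With \eqref{eq:moment}, the same inequality gives $\int(1\wedge|z|)J(z)\dd z<\infty$.

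\begin{lemma}\label{lem:L}
\begin{enumerate}[\rm(i)]
\item $\cL:C^{1+\alpha}_\rho\to C^\alpha_\rho$ is bounded. If $u_n$ is bounded in $C^{1+\alpha}_\rho$ and $u_n\to u$ pointwise, then $\cL u_n\to\cL u$ boundedly and pointwise.
\item For $u\in C^{1+\alpha}_\rho$, the commutator $[\cL,\chi_R]u=\cL(\chi_Ru)-\chi_R\cL u$ satisfies
\begin{equation}\label{eq:comm}
\n{[\cL,\chi_R]u}{\alpha}\le c_0^{-1}\n{u}{\alpha}\int_{\R^d}\n{\delta_z\chi_R}{\alpha}J(z)\dd z,
\end{equation}
and the right side tends to zero as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\n{u}{1+\alpha}\le1$, then
\[
|\delta_zu(x)|\le2(\rho(z)\wedge1)^{1+\alpha},\qquad
|\delta_zu(x)-\delta_zu(y)|\le2(\rho(z)\wedge\rho(x-y))^{1+\alpha}.
\]
Both claims follow from $(\mathrm A_2)$, \eqref{eq:moment} and dominated convergence.

(ii) The identity $[\cL,\chi_R]u(x)=\int u(x+z)\,\delta_z\chi_R(x)\,a(x,z)J(z)\dd z$ gives \eqref{eq:comm}. For $R\ge1$, both $\delta_z\chi_R$ and its gradient are bounded by $C(1\wedge|z|/R)$, so dominated convergence applies.
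\end{proof}

We also need a standard fact about L\'evy processes \cite[\S\S30--31]{Sato}. Suppose that $a=a(z)\ge0$. Let $Z$ be the L\'evy process that has L\'evy measure $a(z)J(z)\dd z$ and equals the sum of its jumps. For $\lambda>0$, the measure $g=\int_0^\infty\e^{-\lambda t}\mathbb P(Z_t\in\cdot)\dd t$ has mass $1/\lambda$, and
\begin{equation}\label{eq:G}
Gv(x):=\int v(x+w)\,g(\mathrm dw)\quad\text{satisfies}\quad Gv\in C_b^\infty,\quad(\lambda-\cL)Gv=v\qquad(v\in C_b^\infty).
\end{equation}

\section{The Poisson equation}\label{sec:poisson}

From now on $\lambda_0=1+2c_0^{-1}N(\rho_0)$.

\subsection{A priori estimate}

\begin{proposition}\label{prop:main}
Let $\lambda\ge2\lambda_0$, $\beta\in[0,\alpha]$, $u\in C^{1+\alpha}_\rho$ and $f=\lambda u-\cL u$. Then $\lambda\|u\|_\infty\le2\|f\|_\infty$, and for $x\ne y$,
\[
|u(x)-u(y)|\le C\n{f}{\beta}\,\rho(x-y)^\beta\big(\rho(x-y)\wedge\lambda^{-1}\big).
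\]
\end{proposition}

\begin{proof}
We may assume that $u$ has compact support. Indeed, $(\lambda-\cL)(\chi_Ru)=\chi_Rf-[\cL,\chi_R]u$, so the general case follows from Lemma \ref{lem:L}(ii) on letting $R\to\infty$.

After a change of sign, $u(x)=\|u\|_\infty$ at some point $x$. There $-2u(x)\le\delta_zu(x)\le0$. By $(\mathrm A_1)$, only the region $|z|\ge\rho_0$ can contribute positively to $\cL u(x)$, so $\cL u(x)\le\lambda_0u(x)$. This proves $\lambda\|u\|_\infty\le2\|f\|_\infty$.

\smallskip
\noindent\textbf{Step 1: the modulus.}
By Lemma \ref{lem:J} and $(\Phi)$, there is $c_1>0$ such that every sufficiently small $r_0<\rho_0/2$ has the following properties: $\rho(r_0)\le1$, and on $(0,r_0]$
\begin{equation}\label{eq:r0}
\rho(r)^{1+\alpha}/\sqrt r\ \text{ is non-increasing},\qquad N(2r)-N(\rho_0)\ge c_1/\rho(r).
\end{equation}
We fix $r_0$ at the end of the proof. Put
\[
\sigma(r)=\rho(r\wedge r_0),\qquad\omega_s=\sigma^s\cdot(\sigma\wedge\lambda^{-1})\quad(0\le s\le\alpha),\qquad\omega=\omega_\beta .
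\]
Each $\omega_s$ is continuous and non-decreasing, with $\omega_s(0)=0$. By \eqref{eq:r0}, $\sigma(r)^p/\sqrt r$ is non-increasing on $(0,\infty)$ for $0\le p\le1+\alpha$. Hence so is $\omega_s(r)/\sqrt r$. It follows that $\omega(2r)\le\frac32\omega(r)$ and that $\omega_\alpha$ is subadditive. Since $\omega_\alpha=\sigma^{\alpha-\beta}\omega$, we obtain for $0<r\le r_0$ and $t\ge0$
\begin{equation}\label{eq:key}
\rho(r)^{\alpha-\beta}\big(\omega(r+t)-\omega(r)\big)\le\omega_\alpha(r+t)-\omega_\alpha(r)\le\omega_\alpha(t)\le\sigma(t)^{1+\alpha}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: the maximum point.}
Let $M>4\rho(r_0)^{-1-\alpha}\|f\|_\infty$. As $\omega(r_0)\ge\rho(r_0)^{1+\alpha}/\lambda$, we have $M\omega(r_0)\ge2\|u\|_\infty$. Suppose that
\[
F(x,y)=u(x)-u(y)-M\omega(|x-y|)
\]
is positive somewhere. Wherever $F>0$, we have $|x-y|<r_0$ and one of $x,y$ lies in the support of $u$. So $F$ attains its maximum at a point $(x,y)$. Set
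\[
h=x-y,\qquad r=|h|\in(0,r_0),\qquad m=u(x)-u(y)>M\omega(r),
\]
and $D(z)=\delta_zu(y)-\delta_zu(x)$. Comparison with $(x+z,y+z)$ and $(y+z,x+z)$ gives $|u(x+z)-u(y+z)|\le m$, that is,
\begin{equation}\label{eq:D1}
0\le D(z)\le2m .
\end{equation}
Comparison with $(x+z,y+z')$ gives
\[
\delta_zu(x)-\delta_{z'}u(y)\le M\big(\omega(|h+z-z'|)-\omega(r)\big).
\]
Adding this inequality for the pairs $(z,z+h)$ and $(z+h,z)$, we find
\begin{equation}\label{eq:D2}
D(z)+D(z+h)\ge M\big(2\omega(r)-\omega(2r)\big)\ge\tfrac12M\omega(r).
\end{equation}
The pairs $(z,0)$ and $(0,z)$ give
\begin{equation}\label{eq:D3}
\max\{\delta_zu(x),-\delta_zu(y)\}\le M\big(\omega(r+|z|)-\omega(r)\big).
\end{equation}

\smallskip
\noindent\textbf{Step 3: the equation.}
Let $b(z)=a(x,z)\wedge a(y,z)$. Subtracting the equations at $x$ and $y$ gives
\[
f(x)-f(y)=\lambda m+\int b(z)D(z)J(z)\dd z-E,
\]
where
\[
E=\int\Big[\big(a(x,z)-b(z)\big)\delta_zu(x)-\big(a(y,z)-b(z)\big)\delta_zu(y)\Big]J(z)\dd z .
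\]
The two coefficients in $E$ are non-negative, and their sum is $|a(x,z)-a(y,z)|\le c_0^{-1}\rho(r)^\alpha$. By \eqref{eq:D3}, \eqref{eq:key} and \eqref{eq:moment},
\[
E\le c_0^{-1}M\rho(r)^\beta\int\sigma(|z|)^{1+\alpha}J(z)\dd z\le C_1M\rho(r)^\beta\rho(r_0)^\alpha .
\]
Next, \eqref{eq:D1} and the bounds on $a$ give
\[
\lambda m+\int bDJ\dd z\ge\frac\lambda2m+c_0\int_{B_{\rho_0}}DJ\dd z .
\]
If $r<|z|<\rho_0/2$, then $z$ and $z+h$ both lie in $B_{\rho_0}$, and $J(z)\wedge J(z+h)\ge J(2z)$. By \eqref{eq:D2} and \eqref{eq:r0},
\[
2\int_{B_{\rho_0}}DJ\dd z\ge\int_{r<|z|<\rho_0/2}\big(D(z)+D(z+h)\big)J(2z)\dd z\ge2^{-d-1}c_1\frac{M\omega(r)}{\rho(r)} .
\]
Finally, $m>M\omega(r)$ and $\omega(r)\max\{\lambda,1/\rho(r)\}=\rho(r)^\beta$. Altogether,
\[
\n{f}{\beta}\,\rho(r)^\beta\ge f(x)-f(y)\ge M\rho(r)^\beta\big(c_2-C_1\rho(r_0)^\alpha\big),
\]
where $c_2=\frac12\wedge(2^{-d-2}c_0c_1)$ and $C_1=4d(1+\alpha^{-1})/c_0$ do not depend on $r_0$.

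Fix $r_0$ so small that $C_1\rho(r_0)^\alpha\le c_2/2$. Then $M\le2c_2^{-1}\n{f}{\beta}$. Consequently $F\le0$ everywhere whenever $M>\big(2c_2^{-1}+4\rho(r_0)^{-1-\alpha}\big)\n{f}{\beta}$. Since $\sigma\le\rho$, this proves the proposition.
\end{proof}

\subsection{Solvability}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Proposition \ref{prop:main} gives \eqref{eq:schauder} and uniqueness. It remains to prove existence.

First let $a\equiv1$, and let $f_n\in C_b^\infty$ be mollifications of $f$. Then $\n{f_n}{\alpha}\le\n{f}{\alpha}$ and $f_n\to f$ uniformly. By \eqref{eq:G} and Proposition \ref{prop:main}, the functions $Gf_n$ are bounded in $C^{1+\alpha}_\rho$, and they converge uniformly to $Gf$. So $Gf\in C^{1+\alpha}_\rho$, and it solves the equation by Lemma \ref{lem:L}(i).

For general $a$ we use the method of continuity \cite[Theorem 5.2]{GT}: if $T_0,T_1$ are bounded operators between Banach spaces, $T_0$ is onto, and $\|u\|\le C\|((1-t)T_0+tT_1)u\|$ for all $u$ and all $t\in[0,1]$, then $T_1$ is onto. The coefficients $1-t+ta$ satisfy $(\mathrm A_1)$ and $(\mathrm A_2)$ with the same constants as $a$. Hence Lemma \ref{lem:L}(i) and Proposition \ref{prop:main} verify these hypotheses for the corresponding operators $\lambda-\cL:C^{1+\alpha}_\rho\to C^\alpha_\rho$.
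\end{proof}

\section{Martingale problem}\label{sec:mp}

In this section $a\ge0$.

\subsection{Well-posedness}
We use the following standard result \cite[Chapter 4, Theorems 2.2, 2.7 and 4.1]{EK}. Let $T$ be a densely defined linear operator in $C_0(\R^d)$ that satisfies the positive maximum principle. Suppose that $\lambda-T$ has dense range for some $\lambda>0$, and that $u_n\to1$ and $Tu_n\to0$, boundedly and pointwise, for some sequence $u_n$ in its domain. Then the martingale problem for $T$, with test functions in that domain, has a unique c\`adl\`ag solution from each point, and these solutions form a strong Markov process.

\begin{proof}[Proof of Theorem \ref{thm:2}\,{\rm(a)}]
Let $T$ be $\cL$ on $C^{1+\alpha}_\rho\cap C_0$. It maps into $C_0$ by Lemma \ref{lem:L}(i) and dominated convergence, and it satisfies the positive maximum principle. We may take $u_n=\chi_n$.

Let $f\in C_c^\infty$ and let $u$ be the solution from Theorem \ref{thm:1}. For large $R$ we have $(\lambda-\cL)((1-\chi_R)u)=[\cL,\chi_R]u$. By Proposition \ref{prop:main} and Lemma \ref{lem:L}(ii), $\|(1-\chi_R)u\|_\infty\to0$. Thus $u\in C_0$, and $\lambda-T$ has dense range.

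It remains to compare the classes of test functions. By Lemma \ref{lem:L}(i), the martingale property extends to all of $C^{1+\alpha}_\rho$ from the domain of $T$ by cutting off, and from $C_b^\infty$ by mollifying. So the two martingale problems coincide.
\end{proof}

\subsection{Krylov-type estimate}
Write $U_\lambda f(x)=\mathbb E_x\int_0^\infty\e^{-\lambda t}f(X_t)\dd t$. The martingale property gives
\begin{equation}\label{eq:U}
U_\lambda(\lambda u-\cL u)=u,\qquad u\in C^{1+\alpha}_\rho .
\end{equation}
For $y\in\R^d$ and $\lambda\ge2\lambda_0$, let $\cL^y$ be the operator with coefficient $a(y,z)$, and let $G$ and $g$ be associated with it as in \eqref{eq:G}. Put $g_z=g(\cdot-z)-g$, so that $\delta_zGv(x)=\int v(x+w)\,g_z(\mathrm dw)$.

\begin{lemma}\label{lem:g}
For $0<|z|\le R\le1$, uniformly in $y$ and $\lambda\ge2\lambda_0$,
\[
|g_z|(\R^d)\le C\rho(z),\qquad|g_z|(\{|w|>2R\})\le C\rho(z)^2\rho(R)^{-3}.
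\]
\end{lemma}

\begin{proof}
Theorem \ref{thm:1} and Lemma \ref{lem:L} apply to $\cL^y$ with $\alpha=1$. Let $v\in C_c^\infty$ and $|v|\le1$. The case $\beta=0$ gives $\n{Gv}{1}\le C$. Hence $|\int v\dd g_z|=|\delta_zGv(0)|\le C\rho(z)$, which proves the first bound.

Suppose in addition that $v$ is supported in $\{|w|>2R\}$. Then $(\lambda-\cL^y)(\chi_RGv)=-[\cL^y,\chi_R]Gv$. As $\chi_R(0)=\chi_R(z)=1$, the case $\beta=1$ and \eqref{eq:comm} give
\[
|\delta_zGv(0)|\le\rho(z)^2\n{\chi_RGv}{2}\le C\rho(z)^2\int\n{\delta_\zeta\chi_R}{1}J(\zeta)\dd\zeta .
\]
By \eqref{eq:slow}, $|\delta_\zeta\chi_R|\le C\rho(R)^{-3}(\rho(\zeta)\wedge1)^3$. Since differences commute, it follows that $|\delta_h\delta_\zeta\chi_R|\le C\rho(R)^{-3}(\rho(h)\wedge\rho(\zeta)\wedge1)^3$. Therefore $\n{\delta_\zeta\chi_R}{1}\le C\rho(R)^{-3}(\rho(\zeta)\wedge1)^2$, and \eqref{eq:moment} gives the second bound.
\end{proof}

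\begin{lemma}\label{lem:L1}
There is $\lambda_1\ge2\lambda_0$ such that $\|U_{\lambda_1}f\|_{L^1}\le\|f\|_{L^1}$ for all Borel $f\ge0$.
\end{lemma}

\begin{proof}
Let $\lambda\ge2\lambda_0$ and let $B$ be a ball. Define a finite measure by $\mu(f)=\int_BU_\lambda f\dd x$. For $\tau>0$, put $K=\sup_y\mu(\chi_\tau(\cdot-y))<\infty$. Fix $y$, and set $\eta=\chi_\tau(\cdot-y)$ and $v=G\eta$. Since $\eta=(\lambda-\cL)v+(\cL-\cL^y)v$, \eqref{eq:U} gives
\begin{equation}\label{eq:test}
\mu(\eta)\le\lambda^{-1}\|\chi_\tau\|_{L^1}+\int I(z)J(z)\dd z,
\end{equation}
where $I(z)=\int|a(x,z)-a(y,z)|\,|\delta_zv(x)|\,\mu(\mathrm dx)$. We claim that, with $\gamma=(\alpha\wedge1)/4$ and $C$ independent of $\lambda,B,\tau,y$,
\begin{equation}\label{eq:I}
I(z)\le CK\big(\rho(z)^{1+\gamma}\wedge\lambda^{-1}\big).
\end{equation}
If $\eta(x+w)\ne0$, then $|x-y|\le|w|+2\tau$. Hence, by $(\mathrm A_2)$ and Fubini's theorem,
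\begin{equation}\label{eq:I2}
I(z)\le CK\int\big(1\wedge\rho(|w|+2\tau)^\alpha\big)\,|g_z|(\mathrm dw).
\end{equation}
In particular $I(z)\le CK/\lambda$, so it suffices to treat small $z\neq0$. Define $R\in[|z|,1]$ by $\rho(R)=\rho(z)^{1/4}$.

If $\tau\le R$, split the integral in \eqref{eq:I2} at $|w|=2R$. Lemma \ref{lem:g} and $(\Phi)$ give
\[
I(z)\le CK\big(\rho(4R)^\alpha\rho(z)+\rho(z)^2\rho(R)^{-3}\big)\le CK\rho(z)^{1+\gamma}.
\]
If $\tau>R$, write $\delta_zv=G\delta_z\eta$. The function $\delta_z\eta$ is bounded by $C|z|/R$ and vanishes outside a ball of radius $3\tau$. Every such ball has $\mu$-measure at most $CK$. By \eqref{eq:slow} with $p=2$, we get $I(z)\le CK|z|/R\le CK\rho(z)^{3/2}$. This proves \eqref{eq:I}.

By \eqref{eq:I} and \eqref{eq:moment}, the last term in \eqref{eq:test} is at most $CK\lambda^{-\gamma/(1+\gamma)}$. Choose $\lambda=\lambda_1$ so large that this is at most $K/2$. Taking the supremum over $y$ and using $\lambda_1\ge2$, we obtain $K\le\|\chi_\tau\|_{L^1}$. Thus the mollifications of $\mu$ have densities bounded by $1$. Letting $\tau\to0$ shows that $\mu$ is dominated by Lebesgue measure. Now let $B$ increase to $\R^d$.
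\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}\,{\rm(b)}]
Write $U=U_{\lambda_1}$, and let $f\in C_c^\infty$ with $0\le f\le1$. By \eqref{eq:U} and Theorem \ref{thm:1} with $\beta=0$, we have $Uf(x)\le Uf(y)+C\rho(r)$ for $|x-y|<r$. Averaging in $y$ and using Lemma \ref{lem:L1} gives $Uf\le C(\rho(r)+r^{-d}\|f\|_{L^1})$. Hence
\begin{equation}\label{eq:set}
U\one_E\le C\big(\rho(r)+r^{-d}|E|\big),\qquad r>0,
\end{equation}
first for open $E$ by monotone convergence, and then for Borel $E$ by outer regularity of Lebesgue measure.

Constants may now depend on $A$ and $\eps$. Let $\|f\|_A<1$ and $E_t=\{|f|>t\}$. For large $t$, define $s<r\le1$ by $\rho(s)=t^{-1-\eps}$ and $\rho(r)=t^{-1-\eps/2}$. Then $|E_t|\le1/A(t)\le Cs^d$, and \eqref{eq:slow} with $p=4/\eps$ gives $s/r\le Ct^{-2}$. So \eqref{eq:set} yields
\[
U\one_{E_t}\le C\big(t^{-1-\eps/2}+t^{-2d}\big).
\]
For the remaining $t$ we use $U\one_{E_t}\le1$. Integration in $t$ and homogeneity give $U|f|\le C\|f\|_A$ for all Borel $f$. This proves \eqref{eq:krylov} for $\lambda\ge\lambda_1$. For $\lambda<\lambda_1$, the resolvent identity $U_\lambda=U+(\lambda_1-\lambda)U_\lambda U$ gives $U_\lambda|f|\le C\lambda_1\lambda^{-1}\|f\|_A$.
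\end{proof}

\end{document}
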